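\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,makecell}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{class}[thm]{Classification}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{algo}[thm]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Growing rational polygons]{Growing rational polygons with few
interior lattice points from triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohnert and Springer classified rational polygons by denominator and number
of interior lattice points with a computer-assisted proof. We replace the
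mathematical part of their proof by one elementary argument covering all
cases: every polygon to be counted can be grown, point by point, from a
triangle or from one fixed square, passing only through polygons that are
counted as well. We have not executed the resulting algorithm. The
half-integral polygons without interior lattice points are counted by hand.
\end{abstract}

\maketitle

\section{Introduction}

A polygon is \emph{$k$-rational} if its vertices lie in $\frac1k\Z^2$. It is
\emph{maximal} if every strictly larger $k$-rational polygon has more
interior lattice points. We consider polygons up to the maps $x\mapsto Ux+z$
with $U\in\mathrm{GL}(2,\Z)$ and $z\in\Z^2$, and call a polygon \emph{wide}
if no such map moves it into $\R\times[0,1]$. Polygons with an interior
lattice point are always wide. In view of the finiteness theorems of Lagarias
and Ziegler \cite{LZ91} and of Averkov, Wagner and Weismantel \cite{AWW11},
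one can ask for complete lists. Bohnert and Springer obtained the following.

\begin{thm}[{\cite[Theorem 1.1]{BS24}}]\label{thm:table}
For the wide $k$-rational polygons with $i$ interior lattice points, the cell
$(k,i)$ below gives, from top to bottom, the number of maximal ones, the
number of Ehrhart quasipolynomials and the total number.
\begin{center}\scriptsize\setlength{\tabcolsep}{2pt}
\begin{tabular}{c|ccccccc}
$k\backslash i$&0&1&2&3&4&5&6\\\hline
1&\makecell{1\\1\\1}&\makecell{3\\7\\16}&\makecell{4\\8\\45}
 &\makecell{6\\10\\120}&\makecell{9\\12\\211}&\makecell{11\\14\\403}
 &\makecell{13\\16\\714}\\\hline
2&\makecell{4\\34\\79}&\makecell{10\\270\\5\,145}
 &\makecell{25\\586\\48\,639}&\makecell{33\\1\,060\\249\,540}
 &\makecell{63\\1\,701\\893\,402}&\makecell{106\\2\,525\\2\,798\,638}
 &\makecell{178\\3\,577\\7\,299\,589}\\\hline
3&\makecell{14\\803\\6\,723}&\makecell{39\\8\,124\\924\,042}
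 &\makecell{146\\25\,892\\17\,656\,886}
 &\makecell{303\\62\,347\\156\,777\,687}
 &\makecell{687\\124\,021\\909\,056\,858}
 &\makecell{1\,452\\218\,169\\4\,211\,988\,753}\\\hline
4&\makecell{39\\18\,916\\399\,294}&\makecell{145\\320\,256\\101\,267\,212}
 &\makecell{670\\1\,593\,475\\3\,452\,922\,966}\\\hline
5&\makecell{134\\253\,631\\18\,935\,385}
 &\makecell{698\\5\,034\,566\\8\,544\,548\,186}\\\hline
6&\makecell{299\\8\,930\,335\\820\,697\,679}
\end{tabular}
\end{center}
\end{thm}

Their proof consists of a reduction to a finite computation, followed by that
computation. The reduction finds the maximal polygons by five separate
methods: for $\R\times[-1,1]$, for $i=0$, for $i=1$, for $k=2$ and for the
remaining cells. It then passes to subpolygons. It relies on the width and
area estimates of \cite{Boh23}, on a classification of Fine interiors of
lattice $3$-polytopes \cite{Boh24} and on an auxiliary enumeration of more
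than $10^{11}$ lattice polygons. In this article we give a single reduction
whose only external inputs are Pick's formula and Ehrhart's theorem.

\begin{thm}\label{thm:main}
For all $k\ge1$ and $m\ge0$, Algorithm~\ref{algo:grow} terminates and
returns, for every $i\le m$, the three numbers described in
Theorem~\ref{thm:table}. The polygons it stores are exactly the wide
$k$-rational polygons with at most $m$ interior lattice points, one from each
equivalence class.
\end{thm}

Theorem~\ref{thm:main} is proved in full. It reduces Theorem~\ref{thm:table},
and any continuation of the table, to one run of the algorithm per row.
\emph{We have not carried out these runs.} In this respect the article falls
short of an independent proof of Theorem~\ref{thm:table}: it replaces the
reduction, while the figures above are quoted from \cite{BS24}. The only
entries that we derive ourselves are $34$ and $79$ in the cell $(2,0)$.

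Lattice polygons, which make up the first row, were classified earlier by
Koelman \cite{Koe91} and Castryck \cite{Cas12}. The four maximal polygons in
the cell $(2,0)$ are due to Averkov, Kr\"umpelmann and Weltge \cite{AKW17}.
Enlarging a polygon one point at a time is Koelman's idea
\cite[Section 4.4]{Koe91}. The work closest to ours is that of Hamm,
Hofscheier and Kasprzyk \cite{HHK24}, who grow rational polygons with a given
total number of lattice points. Their algorithm has to carry along polygons
in $\R\times[0,1]$, cut off their infinite families and discard them at the
end. We avoid this by Proposition~\ref{prp:hollow}, which finds a wide
triangle in every wide polygon without interior lattice points. We know no
reference for this proposition or for Lemma~\ref{lem:sides} behind it. The
other ingredients are known in essence and are credited where they appear.

Section~\ref{sec:pre} provides a normal form, the growing step and a volume
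bound. Sections~\ref{sec:hollow} and~\ref{sec:nonhollow} find the starting
polygons, and Section~\ref{sec:general} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:half} contains the count by hand and
the appendix a program; neither is needed for Theorem~\ref{thm:main}.

\section{Prerequisites for growing rational polygons}\label{sec:pre}

Polygons are convex and two-dimensional. We write $i(P)$, $b(P)$ and $l(P)$
for the numbers of lattice points in the interior $P^\circ$, in $\partial P$
and in $P$, and $\Vol_k(P)$ for twice the area of $kP$. For $k$-rational $P$,
we use two classical facts, see \cite{BR15}. Pick's formula says that
$\Vol_k(P)=2i(kP)+b(kP)-2$. Ehrhart's theorem says that the \emph{Ehrhart
quasipolynomial} $t\mapsto l(tP)$, $t\in\Z_{\ge1}$, is a quadratic polynomial
on each residue class modulo $k$.

By definition, $P$ is wide if and only if $\langle u,\cdot\rangle$ takes an
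integer value on $P^\circ$ for every primitive, or equivalently every nonzero,
$u\in\Z^2$. A polygon containing a wide polygon is wide.

\subsection{Normal forms}

We use a variant of the normal form in \cite[Section 2.1]{BS24}.

\begin{lemma}\label{lem:nf}
Let $v_0,v_1,v_2\in\frac1k\Z^2$ be affinely independent. There is exactly one
map $x\mapsto Ux+z$ with $U\in\mathrm{GL}(2,\Z)$ and $z\in\Z^2$ sending them
to points of the form
\begin{equation}\label{eq:triangle}
\tfrac1k\,w,\qquad \tfrac1k\bigl(w+(a,0)\bigr),\qquad
\tfrac1k\bigl(w+(b,c)\bigr),
\end{equation}
where $w\in\{0,\dots,k-1\}^2$, $a\ge1$ and $0\le b<c$.
\end{lemma}

\begin{proof}
The matrix $U$ has to send the primitive vector in direction $v_1-v_0$ to
$e_1$. This determines it up to the maps $(x,y)\mapsto(x+ny,\pm y)$. The
condition $0\le b<c$ fixes the sign and $n$, and the condition on $w$ fixes
$z$.
\end{proof}

The vertices of a $k$-rational $n$-gon $P$ can be listed along the boundary
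in $2n$ ways. Transform each list by the map belonging to its first three
entries, and let $\nf(P)$ be the lexicographically least result. By
uniqueness, equivalent polygons give the same transformed lists. As $\nf(P)$
describes a polygon equivalent to $P$, two polygons are equivalent if and
only if their normal forms agree.

\subsection{Adding a point}

Describe a $k$-rational polygon $P$ by its edge inequalities
$\langle n_e,x\rangle\ge c_e$ with $n_e\in\Z^2$ primitive, and set
\[
N(P):=\bigl\{v\in\tfrac1k\Z^2\setminus P\ \big|\
\langle n_e,v\rangle\ge c_e-\tfrac1k\text{ for all edges }e\bigr\}.
\]
This set is finite, since the $n_e$ span $\R^2$ positively. The next lemma is
the growing step of \cite{Koe91} and \cite{HHK24}.

\begin{lemma}\label{lem:grow}
If $P\subsetneq Q$ are $k$-rational polygons, then $Q$ meets $N(P)$.
\end{lemma}

\begin{proof}
After scaling we may assume $k=1$. Choose a lattice point $v\in Q\setminus P$
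for which $P'=\conv(P,v)$ has least area. Then $v$ is the only lattice point
of $P'\setminus P$, as any other would give a smaller polygon. Suppose that
$v$ violates the inequality of an edge $e$, and let $x,y$ be adjacent lattice
points on $e$. The triangle $\conv(x,y,v)$ meets $P$ only in $[x,y]$, so its
only lattice points are its vertices. By Pick's formula its area is
$\frac12$, that is, $\langle n_e,v\rangle=c_e-1$.
\end{proof}

\subsection{A volume bound}

A crude bound is enough for us. Similar estimates for segments occur in
\cite{BS24b,HHK24}, and the pigeonhole argument is that of Rabinowitz
\cite{Rab89}.

\begin{prop}\label{prp:bound}
Let $P$ be a wide $k$-rational polygon with $i(P)\le m$, and put
$h:=k(k+1)(m+1)$. Then $\Vol_k(P)<V(k,m):=2(h+1)^2$.
\end{prop}

\begin{proof}
Let $[\alpha,\beta]$ be the projection of $P$ to the second axis and $f(y)$
the length of the horizontal chord at height $y$. The function $f$ is concave
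and nonnegative. Let $y\in[\alpha,\beta]$. Since $P$ is wide,
$(\alpha,\beta)$ contains an integer, and hence an integer $n$ with
$|y-n|\le1$. Say $y\ge n$, the other case being symmetric. We have
$f(n)\le m+1$ because $i(P)\le m$, and $n-\frac1k\ge\alpha$ because
$\alpha\in\frac1k\Z$. Concavity on $[n-\frac1k,y]$ gives
\[
f(y)\le(k+1)f(n)\le(k+1)(m+1).
\]
The same applies to every polygon equivalent to $P$. Thus no lattice segment
in $kP$ has lattice length greater than $h$. In particular, no two lattice
points of $kP$ are congruent modulo $h+1$. Hence $l(kP)\le(h+1)^2$, and
$\Vol_k(P)<2\,l(kP)$ by Pick's formula.
\end{proof}

\section{Rational polygons without interior lattice points}\label{sec:hollow}

Being wide is a condition on infinitely many directions. We show that three
suitable ones certify it. Let $\Delta:=\conv(0,e_1,e_2)$.

\begin{lemma}\label{lem:sides}
A polygon $P$ with $i(P)=0$ is wide if and only if it is equivalent to a
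polygon whose interior meets all three sides of $\Delta$.
\end{lemma}

\begin{proof}
Suppose that $P^\circ$ meets the three sides. Let $n_1\le n_2\le n_3$ be the
values of an integral linear form at the vertices of $\Delta$. On $P^\circ$
the form takes a value in $[n_1,n_2]$ and a value in $[n_2,n_3]$, hence the
value $n_2$. So $P$ is wide.

Conversely, let $P$ be wide. All but finitely many integral linear forms take
an integer value on a fixed closed disc in $P^\circ$. Adding one point for
each remaining form and taking the convex hull, we get a compact convex set
$K\subseteq P^\circ$ on which all of them take an integer value. It has
distance $\delta>0$ from $\Z^2$.

Call $(z;f,g)$ a \emph{frame} if $z\in\Z^2$, the vectors $f,g$ are a basis of
$\Z^2$, and $K$ contains points $p\in z+\R_{>0}f$ and $q\in z+\R_{>0}g$. Its
\emph{angle} is the angle $\theta$ between $f$ and $g$. Since $K$ meets a
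horizontal and a vertical lattice line, there is a frame with
$\theta=\frac\pi2$. If $\theta\ge\frac\pi2$, the distance from $z$ to $[p,q]$
is the altitude of the triangle $\conv(z,p,q)$ over its longest side, so
\[
\delta\ \le\ \frac{|p-z|\,|q-z|\sin\theta}{|p-q|}\ \le\ \diam(K)\sin\theta
\ =\ \frac{\diam(K)}{|f|\,|g|}.
\]
Hence only finitely many angles $\theta\ge\frac\pi2$ occur, and we can choose
a frame of largest angle. We use coordinates $(x,y)$ in which it is
$(0;e_1,e_2)$, keeping the original metric for angles.

Let $z'$ be a lattice point of $\conv(0,p,q)$ that maximizes $x+y$. The
segments $[z',z'+e_1]$ and $[z',z'+e_2]$ leave this triangle, so they meet
$[p,q]\subseteq K$. Moving the origin to $z'$, which does not change the
angle, we may assume $p\in[0,e_1]$ and $q\in[0,e_2]$.

It remains to meet the third side. The form $x+y$ takes an integer value on
$K$ and a value in $(0,1)$ at $p$. So it equals $0$ or $1$ at some $r\in K$.
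Suppose that $r$ has a negative coordinate, say the first. Then $r=(-t,t)$ or
$r=(-t,1+t)$ with $t>0$, and accordingly
\[
(0;\,e_1,\,e_2-e_1)\qquad\text{or}\qquad(e_2;\,-e_2,\,e_2-e_1)
\]
is a frame. Both $\cone(e_1,e_2-e_1)$ and $-\cone(-e_2,e_2-e_1)$ strictly
contain $\cone(e_1,e_2)$, so this frame has a larger angle, a contradiction.
Thus $r$ has nonnegative coordinates. As $r\ne0$, it lies on $[e_1,e_2]$.
\end{proof}

\begin{prop}\label{prp:hollow}
Every wide polygon $P$ with $i(P)=0$ has three vertices that span a wide
triangle.
\end{prop}

\begin{proof}
Let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric coordinates of
$\Delta$ and $S_j$ its side on the line $\lambda_j=0$. By
Lemma~\ref{lem:sides}, we may assume that there are points
$p_j\in P^\circ\cap S_j$. The endpoints of $S_j$ are not in $P^\circ$, so
\begin{equation}\label{eq:chord}
P\cap\{\lambda_j=0\}\subseteq S_j .
\end{equation}
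As $p_j$ is an interior point, $P$ has a vertex $v_j$ with
$\lambda_j(v_j)<0$. We claim that $\lambda_l(v_j)>0$ for $l\ne j$. The value
$0$ is excluded by \eqref{eq:chord}. A negative value would put the common
endpoint of $S_j$ and $S_l$ into the interior of $\conv(v_j,p_j,p_l)$,
contradicting $i(P)=0$.

By these signs, no $v_j$ lies on the segment between the other two, so
$T=\conv(v_1,v_2,v_3)$ is a triangle. Each $\lambda_j$ changes sign on $T$,
so $T^\circ$ meets $S_j$ by \eqref{eq:chord}. Hence $T$ is wide by
Lemma~\ref{lem:sides}.
\end{proof}

\section{Rational polygons with interior lattice points}\label{sec:nonhollow}

Here one more starting polygon is needed, the square
$\Diamond_k:=\frac1k\conv(\pm e_1,\pm e_2)$. The argument is the planar case
of the familiar reduction to minimal polytopes, compare \cite{Kas10}.

\begin{prop}\label{prp:nonhollow}
Every $k$-rational polygon $P$ with $i(P)\ge1$ contains a wide $k$-rational
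triangle or a polygon equivalent to $\Diamond_k$.
\end{prop}

\begin{proof}
Assume $0\in P^\circ$. We are done if a lattice triangle in $kP$ has $0$ in
its interior, so suppose that none does. Let $f\in kP$ be a primitive lattice
point. The ray from $0$ in direction $-f$ leaves $kP$ at a vertex, since
otherwise $f$ and the edge through which it leaves would span such a
triangle. This vertex is a positive integer multiple of $-f$, so $-f\in kP$.

Now take a lattice triangle $\conv(0,f,g)\subseteq kP$ of least area. It
contains no further lattice point, so $f,g$ is a basis of $\Z^2$ by Pick's
formula. By the above, $\conv(\pm f,\pm g)\subseteq kP$.
\end{proof}

\section{The general case}\label{sec:general}

\begin{con}\label{con:seeds}
Fix $k\ge1$ and $m\ge0$. Among the finitely many triangles $T$ with vertices
\eqref{eq:triangle} and $ac<V(k,m)$, keep those that are wide and satisfy
$i(T)\le m$. If $m\ge1$, add $\Diamond_k$. We call these polygons
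\emph{seeds}.

Whether $T$ is wide can be tested with the vectors $u$ satisfying
$|u_1|,|u_2|\le k$. Indeed, if $\langle u,\cdot\rangle$ takes no integer
value on $T^\circ$, then $|u_1|a\le k$ and $|u_1b+u_2c|\le k$. This gives
$|u_1|\le k$ and $|u_2|c\le k+k(c-1)=kc$.
\end{con}

\begin{algo}\label{algo:grow}
Given $k$ and $m$, let $L$ be the set of normal forms of the seeds. As long
as $L$ contains a polygon $P$ that has not been treated, treat it as follows.
\begin{enumerate}[(i)]
\item For each $v\in N(P)$, form $P_v:=\conv(P,v)$. If $i(P_v)\le m$, insert
$\nf(P_v)$ into $L$.
\item Mark $P$ if $i(P_v)>i(P)$ for all $v\in N(P)$.
\item Record the tuple $\bigl(l(P),l(2P),\dots,l(3kP)\bigr)$.
\end{enumerate}
For each $i\le m$, consider the $P\in L$ with $i(P)=i$. Return the number of
marked ones, the number of distinct tuples and the total number.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
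The seeds are wide and enlarging preserves this. So every member of $L$ is
wide and has at most $m$ interior lattice points. Distinct members are
inequivalent, being normal forms. There are finitely many seeds, each $N(P)$
is finite, and passing from $P$ to $P_v$ raises the integer $\Vol_k$, which
is bounded on $L$ by Proposition~\ref{prp:bound}. Hence the algorithm
terminates.

Let $Q$ be a wide $k$-rational polygon with $i(Q)\le m$. By
Lemma~\ref{lem:nf} and Proposition~\ref{prp:bound}, every wide $k$-rational
triangle in $Q$ is equivalent to a seed. So by
Propositions~\ref{prp:hollow} and~\ref{prp:nonhollow}, there is a
$k$-rational polygon $P\subseteq Q$ with $\nf(P)\in L$. Choose one of largest
area. If $P\ne Q$, Lemma~\ref{lem:grow} provides $v\in N(P)\cap Q$, and
$i(P_v)\le i(Q)\le m$. Since forming $N(P)$ commutes with equivalences, step
(i) has inserted $\nf(P_v)$ into $L$. This contradicts the choice of $P$.
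Thus $\nf(Q)\in L$.

A maximal polygon is clearly marked. If $P$ is not maximal, say
$P\subsetneq Q$ with $i(Q)=i(P)$, then Lemma~\ref{lem:grow} gives
$v\in N(P)\cap Q$. Now $i(P_v)=i(P)$, so $P$ is not marked. Finally, the
tuple in (iii) contains three values on each residue class modulo $k$. By
Ehrhart's theorem, two tuples agree exactly when the quasipolynomials do.
\end{proof}

\begin{rem}
The rows of Theorem~\ref{thm:table} correspond to
\[
(k,m)=(1,6),\ (2,6),\ (3,5),\ (4,2),\ (5,1),\ (6,0).
\]
Construction~\ref{con:seeds} inspects at most $k^2V(k,m)^2$ triangles, which
is less than $1.4\cdot10^9$ in each of these cases. The final size of $L$ is
the sum of the bottom entries of the row. So no auxiliary classification is
computed, but the larger rows remain substantial computations.
\end{rem}

\section{Half-integral polygons}\label{sec:half}

The cell $(2,0)$ can be counted without a machine. For a $2$-rational polygon
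$P$, we work with the lattice polygon $Q=2P+(1,0)$. We call $(x,y)\in\Z^2$
\emph{special} if $x$ is odd and $y$ is even. Equivalences then have to
preserve the special points, and $b(P)$ counts the special points on
$\partial Q$. We call $Q$ wide if $P$ is. By \cite[Section 2]{AKW17}, there
are exactly four maximal $2$-rational polygons with $i(P)=0$. In our
coordinates they are
\begin{align*}
M_1&=\conv((0,3),(\pm3,0)), & M_2&=\conv((-1,4),(-1,0),(3,0)),\\
M_3&=\conv((0,4),(\pm2,0)), & M_4&=\conv((0,3),(\pm2,1),(0,-1)).
\end{align*}

\begin{class}
There are $79$ wide $2$-rational polygons without interior lattice points,
and they have $34$ distinct Ehrhart quasipolynomials.
\end{class}

\begin{proof}
The even part of the quasipolynomial amounts to the pair $(i(Q),b(Q))$. The
odd part has the same leading coefficient, the value $b(P)$ at $1$ and, by
Ehrhart--Macdonald reciprocity \cite{BR15}, the value $i(P)=0$ at $-1$. So we
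have to count the triples $(i(Q),b(Q),\varepsilon)$, where
$\varepsilon:=b(Q)-2b(P)$.

By Proposition~\ref{prp:bound}, we may assume that $Q$ lies in some $M_j$.
The lines $y=2$, $x=1$ and $x+y=1$ cut both $M_1$ and $M_2$ in the sides of a
triangle corresponding to $\Delta$. By Lemma~\ref{lem:sides}, a polygon in
$M_1$ or $M_2$ is wide if it has points strictly on both sides of each line.
This applies to all polygons listed in Cases 2 and 3.

\emph{Case 1: $Q\subseteq M_3$ or $Q\subseteq M_4$.} The polygons $M_3$ and
$M_4$ both have the triple $(5,8,0)$. Any other $Q$ omits a vertex. Up to
symmetry, it omits $(0,-1)$ from $M_4$, or $(0,4)$ or $(-2,0)$ from $M_3$. In
the first two cases $Q\subseteq M_1$. In the third, $(x,y)\mapsto(x+y-2,x+1)$
moves $Q$ into $M_1$.

\emph{Case 2: $Q\subseteq M_1$.} Being wide, $Q$ contains $(0,3)$. We may
assume that it has points with $x\ge2$ and with $x\le-2$, since otherwise it
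lies in $M_2$ or its mirror image. If $Q$ misses the line $y=0$, it is the
triangle $\conv((0,3),(\pm2,1))$, with triple $(1,8,4)$.

Otherwise, the right boundary of $Q$ runs from $(0,3)$ to a point $(r,0)$.
There are seven such paths through $(2,1)$, with $-3\le r\le3$. There are two
more with $r=2$, one through $(1,2)$ and one straight. The left boundary is
the mirror image of one of these nine paths, ending in $(-r',0)$, and the
only constraint is $r+r'\ge0$. Sorted by $r=3,\dots,-3$, this gives
$9+24+7+6+5+4+1=56$ polygons, of which $6$ are symmetric. Their interior
lattice points are $(0,2)$, $(0,1)$ and $(\pm1,1)$. So the reflection is the
only possible nontrivial equivalence, and we get $31$ classes.

Let $\beta$ be $r$ plus the number of primitive segments of the right path,
and define $\beta'$ likewise. Then $\beta=r+3$ for the first seven paths and
$\beta=4,3$ for the other two. We have $b(Q)=\beta+\beta'$ and
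$b(P)=\lfloor\beta/2\rfloor+\lfloor\beta'/2\rfloor$. The unordered pairs that
occur are those with $\beta,\beta'\le6\le\beta+\beta'$, together with
$(4,1)$, $(3,2)$ and $(3,1)$. For $\varepsilon=0,1,2$, the values of $b(Q)$
are therefore $\{6,8,10,12\}$, $\{5,7,9,11\}$ and $\{4,6,8,10\}$. These are
$12$ triples.

\emph{Case 3: $Q\subseteq M_2$.} Use barycentric coordinates $(p,q,s)$ on
$M_2$ with sum $4$. Being wide, $Q$ has lattice points $A,B,C$ with
$p(A),q(B),s(C)\ge3$. We have $s\le1$ on $[A,B]$ and $q\le1$ on $[A,C]$.
Intersecting these segments with $p=2$ shows $(2,1,1)\in Q$. This point is
interior unless one of the two segments passes through it and lies in
$\partial Q$, in which case $Q$ misses the side $s=0$ or $q=0$. By symmetry,
$Q$ contains all three interior lattice points of $M_2$, so it is determined
by $Q\cap\partial M_2$.

Suppose that $Q$ misses a side, say $s=0$. On the other sides it contains $j$
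and $j'$ consecutive lattice points, starting from $(3,0,1)$ and $(0,3,1)$.
Up to order, $(j,j')$ is $(1,3)$, $(2,3)$, $(3,3)$ or $(4,4)$. The triples
are $(1,6,4)$, $(1,7,3)$, $(1,8,4)$ and $(1,9,3)$. The third polygon is a
quadrilateral, so it differs from the triangle in Case 2. Altogether,
$i(Q)=1$ gives $5$ classes and $4$ triples.

Now let $Q$ meet all sides. Then $i(Q)=3$, and an equivalence between two
such polygons permutes the three interior points, so it is a symmetry of
$M_2$. At a vertex of $M_2$, the lattice distances to $Q$ along the two sides
are either both $0$, in which case we put $d=0$, or they are $1$ and
$d\in\{1,\dots,4\}$. The only constraint is that the two distances on each
side have sum at most $4$. If $d\ge2$, draw an arrow from the vertex along
the side with distance $d$. Up to symmetry, we count:
\begin{center}\small
\begin{tabular}{l|l|r}
arrows&choices&classes\\\hline
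none&number of vertices with $d=1$&4\\
one&$5\cdot2$&10\\
two on one side&both $d=2$, third vertex $d\le1$&2\\
two towards one vertex&$6$ if it has $d=0$, and $3$ if $d=1$&9\\
two consecutive&$2\cdot5$&10\\
three, cyclic&$\{2,3\}^3$ up to rotation&4\\
three, not cyclic&$(2,2,2)$ or $(2,2,3)$&2
\end{tabular}
\end{center}
Here $5$ counts the pairs of values of $d$ for an arrow and the arrowless
vertex it points to. The sum is $41$.

We have $b(Q)=12-\sum d$ and $b(P)=6-\sum\lceil d/2\rceil$, so $\varepsilon$
is the number of odd $d$. All values in $\{0,1,2,3\}^3$ occur, and so does
$(4,4,0)$, while an entry $4$ forces an entry $0$. For $\varepsilon=0,1,2,3$,
the values of $\sum d$ are thus $\{0,2,4,6,8\}$, $\{1,3,5,7\}$, $\{2,4,6,8\}$
and $\{3,5,7,9\}$. These are $17$ triples.

Summing over $i(Q)=5,4,3,1$ gives $2+31+41+5=79$ polygons and $1+12+17+4=34$
quasipolynomials.
\end{proof}

\appendix
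\section{A program}

The following Python transcription of Algorithm~\ref{algo:grow} stores $kP$
in place of $P$ and uses integer arithmetic only. It has not been executed.
It is written for brevity, and the large cells call for a compiled version.

{\footnotesize
\begin{verbatim}
from itertools import product
from math import gcd

def hull(S):             # vertices in counterclockwise order
    def half(S):
        H = []
        for x, y in S:
            while len(H) > 1:
                (a, b), (c, d) = H[-2:]
                if (c-a)*(y-b) > (d-b)*(x-a): break
                H.pop()
            H.append((x, y))
        return H[:-1]
    return half(sorted(S)) + half(sorted(S)[::-1])

def edges(Q):            # primitive inequalities a*x + b*y + c >= 0
    E = []
    for (x, y), (X, Y) in zip(Q, Q[1:] + Q[:1]):
        g = gcd(X-x, Y-y)
        E.append(((y-Y)//g, (X-x)//g, (x*Y-X*y)//g))
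    return E

def span(F):             # integers t with b*t + c >= 0 whenever b != 0
    return range(max(-(c//b) for b, c in F if b > 0),
                 min(c//(-b) for b, c in F if b < 0) + 1)

def points(E):           # integer solutions, by eliminating x
    F = [(b, c) for a, b, c in E if a == 0]
    F += [(a*B-A*b, a*C-A*c) for a, b, c in E for A, B, C in E
          if a > 0 > A]
    return {(x, y) for y in span(F)
            for x in span([(a, b*y+c) for a, b, c in E])}

def nf(Q, k):
    lists = []
    for W, j in product((Q, Q[::-1]), range(len(Q))):
        V = W[j:] + W[:j]
        while V[1][1] != V[0][1]:
            q = (V[1][0]-V[0][0]) // (V[1][1]-V[0][1])
            V = [(y, x-q*y) for x, y in V]
        if V[1][0] < V[0][0]: V = [(-x, y) for x, y in V]
        if V[2][1] < V[0][1]: V = [(x, -y) for x, y in V]
        q = (V[2][0]-V[0][0]) // (V[2][1]-V[0][1])
        V = [(x-q*y, y) for x, y in V]
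        s, t = V[0][0]//k*k, V[0][1]//k*k
        lists.append(tuple((x-s, y-t) for x, y in V))
    return min(lists)

def classify(k, m):
    def inner(Q):
        return len(points([(k*a, k*b, c-1) for a, b, c in edges(Q)]))
    def wide(T):
        for u, v in product(range(-k, k+1), repeat=2):
            h = [u*x + v*y for x, y in T]
            if (u or v) and max(h) <= min(h)//k*k + k: return False
        return True
    V = 2*(k*(k+1)*(m+1) + 1)**2
    L = {nf([(1, 0), (0, 1), (-1, 0), (0, -1)], k)} if m else set()
    for c, x, y in product(range(1, V), range(k), range(k)):
        for a, b in product(range(1, (V-1)//c + 1), range(c)):
            T = [(x, y), (x+a, y), (x+b, y+c)]
            if wide(T) and inner(T) <= m: L.add(nf(T, k))
    todo, data = list(L), [[] for _ in range(m+1)]
    while todo:
        Q = hull(todo.pop())
        E, i, marked = edges(Q), inner(Q), True
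        for v in points([(a, b, c+1) for a, b, c in E]) - points(E):
            R = hull(Q + [v])
            j = inner(R)
            if j == i: marked = False
            if j <= m and (F := nf(R, k)) not in L:
                L.add(F); todo.append(F)
        ehr = tuple(len(points([(k*a, k*b, t*c) for a, b, c in E]))
                    for t in range(1, 3*k+1))
        data[i].append((marked, ehr))
    return [(sum(x for x, _ in d), len({e for _, e in d}), len(d))
            for d in data]
\end{verbatim}
}

\begin{thebibliography}{99}

\bibitem{AKW17} G.~Averkov, J.~Kr\"umpelmann and S.~Weltge, \emph{Notions of
maximality for integral lattice-free polyhedra: the case of dimension three},
Math. Oper. Res. 42 (2017), 1035--1062.

\bibitem{AWW11} G.~Averkov, C.~Wagner and R.~Weismantel, \emph{Maximal
lattice-free polyhedra: finiteness and an explicit description in dimension
three}, Math. Oper. Res. 36 (2011), 721--742.

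\bibitem{BR15} M.~Beck and S.~Robins, \emph{Computing the continuous
discretely}, 2nd ed., Springer, New York, 2015.

\bibitem{Boh23} M.~Bohnert, \emph{Area bounds for planar convex bodies
containing a fixed number of interior integral points}, arXiv:2305.11485.

\bibitem{Boh24} M.~Bohnert, \emph{Lattice 3-polytopes of lattice width 2 and
corresponding toric hypersurfaces}, preprint, 2024.

\bibitem{BS24} M.~Bohnert and J.~Springer, \emph{Classifying rational
polygons with small denominator and few interior lattice points},
arXiv:2410.17244.

\bibitem{BS24b} M.~Bohnert and J.~Springer, \emph{Generalizations of Scott's
inequality and Pick's formula to rational polygons}, arXiv:2411.11187.

\bibitem{Cas12} W.~Castryck, \emph{Moving out the edges of a lattice
polygon}, Discrete Comput. Geom. 47 (2012), 496--518.

\bibitem{HHK24} G.~Hamm, J.~Hofscheier and A.~Kasprzyk, \emph{Classification
and Ehrhart theory of denominator 2 polygons}, arXiv:2411.19183.

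\bibitem{Kas10} A.~M.~Kasprzyk, \emph{Canonical toric Fano threefolds},
Canad. J. Math. 62 (2010), 1293--1309.

\bibitem{Koe91} R.~J.~Koelman, \emph{The number of moduli of families of
curves on toric surfaces}, PhD thesis, University of Nijmegen, 1991.

\bibitem{LZ91} J.~C.~Lagarias and G.~M.~Ziegler, \emph{Bounds for lattice
polytopes containing a fixed number of interior points in a sublattice},
Canad. J. Math. 43 (1991), 1022--1035.

\bibitem{Rab89} S.~Rabinowitz, \emph{A theorem about collinear lattice
points}, Utilitas Math. 36 (1989), 93--95.

\end{thebibliography}

\end{document}
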